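\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\Remark}{\refstepcounter{equation}\paragraph{Remark \theequation}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\kinf}{k_{\infty}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Mat}{\mathrm{M}_2}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\proof}{\noindent{\bf Proof.\;}}
\newcommand{\qed}{\unskip\nobreak\hfill$\square$\par\medskip}

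\begin{document}

\title{A short proof of the Andr\'e--Oort conjecture\\ for products of Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breuer proved that, in odd characteristic and over any base ring $A$, an irreducible subvariety of a product of Drinfeld modular curves is special if and only if its CM points are Zariski-dense. We give a short proof. A single Frobenius element produces a germ at a CM point which is invariant under a rotation, and a comparison of Taylor coefficients shows that this germ is linear. The proof also bounds the heights of the maximal special subvarieties by a polynomial in the degree.
\end{abstract}

\section{Introduction}

\subsection{Basic notations}

Let $k$ be a global function field whose constant field $\FF_q$ has {\em odd} order. Choose a place $\infty$, and let $A\subset k$ be the ring of functions with no other pole. We write $\Cinf$ for the completed algebraic closure of $\kinf$, and $\bar k$ for the algebraic closure of $k$ in $\Cinf$. For a non-zero ideal $\fa\subset A$ put $|\fa|=\#(A/\fa)$. The absolute value of $\Cinf$ is normalized by $|a|=|aA|$.

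A {\em lattice} is a discrete, finitely generated $A$-submodule $\Lambda\subset\Cinf$ of rank $2$. The homothety classes $[\Lambda]$ are the $\Cinf$-points of the coarse moduli curve $\MM$ of rank $2$ Drinfeld $A$-modules, which is smooth, affine and defined over $k$. Put $\Omega=\PP^1(\Cinf)\smallsetminus\PP^1(\kinf)$ and $\Gamma=\GL(A)$. The map
\[
\pi:\Omega\longrightarrow\MM(\Cinf),\qquad z\longmapsto[Az+A],
\]
identifies $\Gamma\backslash\Omega$ with one geometric component $\M$ of $\MM$. More generally, a {\em Drinfeld modular curve} is a geometric component of a moduli curve with level structure. It has the form $\Gamma'\backslash\Omega$, with $\Gamma'\subset\GL(k)$ commensurable with $\Gamma$.

By Noether normalization we may fix a finite, generically \'etale $k$-morphism $j:\MM\to\Aff^1$. For $A=\FF_q[T]$ one can take the usual $j$-invariant. We put $J=j\circ\pi$, and we apply $j$ and $J$ to tuples coordinatewise.

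\subsection{Main results}

Let $X=\prod_{i=1}^n\Gamma_i\backslash\Omega$ be a product of Drinfeld modular curves. Call $\tau\in\Omega$ {\em quadratic} if $[k(\tau):k]=2$. The {\em CM points} of $X$ are the images of tuples of quadratic points. Choose a subset $I\subset\{1,\ldots,n\}$, and for each $l\notin I$ impose on $z\in\Omega^n$ one equation
\begin{equation}\label{special}
z_l=\tau_l\quad(\tau_l\text{ quadratic})\qquad\text{or}\qquad z_l=g_lz_{i(l)}\quad\big(i(l)\in I,\ g_l\in\GL(k)\big).
\end{equation}
The image in $X$ of the set of solutions is a closed irreducible subvariety of dimension $\#I$, and these are the {\em special subvarieties}. Grouping each $i\in I$ with those $l$ for which $i(l)=i$ shows that they are the products of a CM point and of pure special curves considered in \cite{Breuer07}.

Our purpose is to give a simple proof of the main theorem of that paper.

\begin{theorem}[Breuer]\label{Main}
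An irreducible closed subvariety $Y$ of a product of Drinfeld modular curves is special if and only if the CM points on $Y$ are Zariski-dense in $Y$.
\end{theorem}

We deduce it from a quantitative statement. Let $F_0/k$ be a finite Galois extension, and $F\subset\bar k$ the perfect closure of $F_0$. The degree of a closed subset of $\Aff^n$ is the sum of the degrees of its geometric components. In \S\ref{SpecialSection} we attach a height $H(S)$ to each special subvariety $S\subset\M^n$.

\begin{theorem}\label{Bound}
Let $W\subset\Aff^n$ be a closed subset of degree $d$, defined over $F$, and put $Y_W=\{x\in\M^n\;|\;j(x)\in W\}$. Every maximal special subvariety $S$ of $Y_W$ satisfies $H(S)\leq Cd^C$, where $C$ depends only on $A$, $j$, $n$ and $F_0$. In particular, there are only finitely many such $S$.
\end{theorem}

Breuer proved Theorem \ref{Main} for $A=\FF_q[T]$ in \cite{Breuer05} and in general in \cite{Breuer07}, by adapting the method of Edixhoven \cite{Edixhoven}. The hard part of that proof is to characterize the subvarieties stabilized by a Hecke correspondence. It uses the subgroups of $\mathrm{PSL}_2$ over finite fields, closed subgroups of $\PGL(\kinf)^2$ and the automorphisms of $\mathrm{PSL}_2(\kinf)$. Higher dimensions then require a rapidly increasing chain of primes and a count in Bruhat--Tits trees. Binyamini, Novikov and Saettone recently found a second proof for $A=\FF_q[T]$. It rests on a rigid analytic Pila--Wilkie theorem, height bounds and an Ax--Lindemann theorem; see \cite{BNS1} for $n=2$ and \cite{BNS2} for general $n$.

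We need none of these tools, and we treat all dimensions at once. Given a CM point $x\in Y_W$ and one split prime $\fp$, we cut $W$ down to a subvariety $V$ which satisfies every equation of moderate degree satisfied by $j(x)$. The Frobenius element at $\fp$ moves $x$ along a closed chain of $\fp$-isogenies, and these isogenies carry the germ of $V$ along with it. On returning to $x$, we find that the germ is invariant under a rotation whose eigenvalues all have the same non-zero $\fp$-adic valuation. Hence the germ is linear, and it is then easily seen to be special. The arithmetic inputs are the theory of complex multiplication and the Hasse--Weil bound.

Several of the ideas have earlier sources. The combination of small split primes with repeated use of B\'ezout's theorem is Edixhoven's, and resembles Hindry's treatment of torsion points \cite{Hindry}. Letting the stabilizer of a point act on a germ is Chai's local stabilizer principle \cite{Chai}, and the link between linearity and special subvarieties goes back to Moonen \cite{Moonen}. Lemma \ref{Mobius} is a quantitative form of the familiar commensurator argument for bi-algebraic curves; compare \cite{UY}, and the use of unipotent elements in \cite{BNS1}. Adapting the prime to a special subvariety, as we do in \S\ref{Completing}, is also done in \cite{KY} and \cite{Hubschmid}. What appears to be new is the passage from one Frobenius element directly to a linear germ, in Steps 1--4 of Proposition \ref{Key}.

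\section{Some preliminaries}

Implied constants depend only on $A$, $j$, $n$ and $F_0$. For real numbers $a,b\geq1$ we write $a\preceq b$ if $a\leq Cb^C$ for such a constant $C$. This relation is transitive, and
\begin{equation}\label{absorb}
a\preceq b\,(1+\log a)\quad\text{implies}\quad a\preceq b.
\end{equation}

\subsection{Drinfeld modular curves}

We use the following standard facts \cite{Drinfeld,Gekeler}.

For non-zero fractional ideals $\fa,\fa'$ of $A$, the map $z\mapsto[\fa z+\fa']$ from $\Omega$ to $\MM$ is analytic. The map $\pi$ is a local isomorphism, except above finitely many CM points. As $j$ is generically \'etale, there is therefore a non-zero polynomial $B\in k[T]$ with
\begin{equation}\label{critical}
B(J(z))=0\quad\text{whenever}\quad J'(z)=0.
\end{equation}

For a prime $\fp\subset A$, the pairs of lattices $\Lambda\subset\Lambda'$ with $\Lambda'/\Lambda\cong A/\fp$ are classified by a curve over $k$, whose two maps to $\MM$ are finite of degree $|\fp|+1$. Let $\Phi_\fp\in k[T,T']$ be the equation of its image in $\Aff^2$ under $j\times j$. Then $\Phi_\fp$ may be taken monic in $T'$, it has degree at most $(|\fp|+1)\deg j$ in each variable, and
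\begin{equation}\label{Phi}
\Phi_\fp\big(j[\Lambda],j[\Lambda']\big)=0\quad\text{for every such pair.}
\end{equation}

Finally, the identity theorem holds on the complement of any compact subset of $\PP^1(\Cinf)$, since this complement is an increasing union of connected affinoids \cite[Chap.~2]{FvdP}.

\subsection{Complex multiplication and heights}

Let $\tau$ be quadratic, $K=k(\tau)$, and let $R\subset K$ be the ring of multipliers of $A\tau+A$. We write $\alpha\mapsto\bar\alpha$ for the conjugation of $K/k$. It preserves $R$, and $|\bar\alpha|=|\alpha|$ because $\infty$ does not split in $K$.

We need the main theorem of complex multiplication in the following form \cite[\S8]{Hayes}. Up to homothety, the lattices with multiplier ring $R$ are the invertible fractional ideals of $R$. The group $\Pic(R)$ is finite, and these lattices define points of $\MM(\bar k)$. Let $v$ be a valuation of $\bar k$ above a prime of $A$ not dividing the conductor of $R$, and let $\sigma\in\Aut(\bar k/K)$ be a Frobenius element at $v$. Then every such lattice $\Lambda$ satisfies
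\begin{equation}\label{CM}
\sigma[\Lambda]=[\fP^{-1}\Lambda],\qquad\text{where }\fP=\{\alpha\in R\;|\;v(\alpha)>0\}.
\end{equation}

As $q$ is odd, $R$ contains $\sqrt D$ for some non-square $D\in A$. We define the {\em height} $H(\tau)$ to be the least possible value of $|D|$; it depends only on $\pi(\tau)$. Each ring $A[\sqrt D]$ lies in only finitely many orders, so $\M$ has only finitely many CM points of bounded height.

We call a prime $\fp$ {\em good} for $\tau$ if it splits completely in $F_0$, and if some such $D$ is a non-zero square modulo $\fp$. In that case $R\otimes A_\fp\cong A_\fp\times A_\fp$. So (\ref{CM}) applies to every $v$ above $\fp$, with $\fP\neq\bar\fP$ and $R/\fP\cong A/\fp$. Moreover, a Frobenius element of $\Aut(\bar k/k)$ at $v$ fixes both $K$ and $F$. A prime is {\em good} for a CM point of $\M^n$ if it is good for each coordinate.

\begin{lemma}\label{Primes}
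Let $m\geq1$ be an integer, let $H\geq1$, and suppose given at most $n$ non-zero elements $D_i\in A$ with $|D_i|\leq H$. Then there are $m$ primes, all of the same norm $N\preceq m+\log H$, which split completely in $F_0$ and modulo which every $D_i$ is a non-zero square.
\end{lemma}

\proof Put $\ell=1+\log H$, and adjoin all the $\sqrt{D_i}$ to $F_0$. This gives a Galois extension $E/k$ of bounded degree. The extension $E/F_0$ is tame, and ramifies only above $\infty$ and the divisors of the $D_i$. Hence $E$ has genus $O(\ell)$, by the Hurwitz formula.

Let $N=q^t$ be a power of the order of the constant field of $E$; this order is bounded. By the Hasse--Weil bound, the curve of $E$ has at least $N-O(\ell\sqrt N)$ points over $\FF_N$. Each lies above a place of $k$ of degree dividing $t$. Discard the $O(\sqrt N)$ points above places of degree at most $t/2$. Discard also the $O(\ell)$ points above $\infty$, above divisors of the $D_i$, or above places ramified in $F_0$. Each remaining point lies above a prime of norm $N$ which splits completely in $E$, and each such prime accounts for $O(t)$ points. We therefore obtain $m$ primes for some $N\preceq m+\ell$. \qed

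The same primes give the lower bound for Galois orbits, by a classical argument.

\begin{lemma}\label{Orbit}
If $\tau$ is quadratic and $[F(J(\tau)):F]\leq\delta$, then $H(\tau)\preceq\delta$.
\end{lemma}

\proof Let $\Lambda=A\tau+A$. Lemma \ref{Primes} gives $\delta\deg j+1$ good primes for $\tau$, of a common norm $N\preceq\delta+\log H(\tau)$. Choose a prime $\fP$ of $R$ above each. By (\ref{CM}), the points $[\fP^{-1}\Lambda]$ lie above conjugates of $J(\tau)$ over $F$, so two of them coincide. Thus $\fP_1=\beta\fP_2$ for some $\beta\in K^\times$, where $\fP_1$ and $\fP_2$ lie above distinct primes $\fp_1$ and $\fp_2$.

We have $|\beta|=1$, as the two norms are equal. Also $\beta\notin k$, as $\fP_1\fP_2^{-1}$ is not stable under conjugation. Let $a$ generate $\fp_2^{\#\Pic(A)}$. Then $a\beta\in R$, so $a(\beta-\bar\beta)$ is a non-zero element of $R$ of trace zero. Its square is an admissible $D$, whence $H(\tau)\leq|a|^2\preceq N$. Now apply (\ref{absorb}). \qed

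\subsection{Special subvarieties and reduction to $\M^n$}\label{SpecialSection}

For a special subvariety $S\subset\M^n$, we define $H(S)$ to be the least $H\geq1$ such that $S$ can be given by equations (\ref{special}) with
\[
H(\tau_l)\leq H,\qquad g_l\in\Mat(A),\qquad|\det g_l|\leq H.
\]
There are only finitely many $S$ of bounded height. Indeed, $S$ depends on $\tau_l$ only through $\pi(\tau_l)$, and on $g_l$ only through the coset $\Gamma g_l$. This coset is determined by the submodule $A^2g_l\subset A^2$, which has index $|\det g_l|$.

\begin{lemma}\label{Dense}
Let $S\subset\M^n$ be given by (\ref{special}), with all $g_l\in\Mat(A)$. Then the CM points are Zariski-dense in $S$. If $\fp$ splits completely in $F_0$, is good for every $\tau_l$ and divides no $\det g_l$, then so are the CM points for which $\fp$ is good.
\end{lemma}

\proof Fix any prime $\fp$. By Riemann--Roch, there are infinitely many $D\equiv1\bmod\fp$ in $A$ with a pole of odd order at $\infty$. The points $\sqrt D\in\Omega$ have height $|D|$, so they have infinitely many images in $\M$. Let each $z_i$, $i\in I$, run through these points. The resulting CM points of $S$ have dense projection to $\M^I$. Since $S$ is irreducible of dimension $\#I$, they are dense in $S$.

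The lattice of $g_l(\sqrt D)$ is homothetic to one lying between $A[\sqrt D]$ and $\det(g_l)A[\sqrt D]$, so it has the multiplier $\det(g_l)\sqrt D$. This gives the second assertion. \qed

\begin{lemma}\label{Reduction}
It suffices to prove Theorem \ref{Main} for $X=\M^n$.
\end{lemma}

\proof Let $f:X'\to X$ be the finite surjective morphism induced by inclusions $\Gamma_i'\subset\Gamma_i$ of finite index. The image of a special subvariety is special. Its preimage is a finite union of special subvarieties of the same dimension, because $\prod_i\Gamma_i$ permutes the subsets of $\Omega^n$ of the form (\ref{special}). Hence an irreducible $Y'\subset X'$ is special if and only if $f(Y')$ is. Likewise, $Y'$ has dense CM points if and only if $f(Y')$ has. So the theorem for $X$ is equivalent to the theorem for $X'$. Taking $\Gamma_i'=\Gamma_i\cap\Gamma$, we may apply this to both $X'\to X$ and $X'\to\M^n$. \qed

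\section{Hecke correspondences and CM points}

\subsection{A coordinate at a CM point}

Let $\tau$ be quadratic and $\Lambda\subset K=k(\tau)$ any lattice. For $w\in\Cinf$ with $|w|<1$, put
\[
\Lambda_w=\{\lambda+w\bar\lambda\;|\;\lambda\in\Lambda\},\qquad J_\Lambda(w)=j[\Lambda_w].
\]
The map $\lambda\mapsto\lambda+w\bar\lambda$ is $k$-linear and preserves absolute values, so $\Lambda_w$ is a lattice. Writing $\Lambda=\fa\omega+\fa'\omega'$, we see that $\Lambda_w$ is homothetic to $\fa z+\fa'$ with $z=(\omega+w\bar\omega)/(\omega'+w\bar\omega')$. Hence $J_\Lambda$ is analytic. In particular,
\begin{equation}\label{mu}
J_{A\tau+A}(w)=J(\mu_\tau(w)),\qquad\text{where }\mu_\tau(w)=\frac{\tau+w\bar\tau}{1+w}.
\end{equation}

In this coordinate, isogenies leave $w$ unchanged and homotheties act as rotations. More precisely, if $\Lambda\subset\Lambda'$ has quotient $A/\fp$, then so does $\Lambda_w\subset\Lambda'_w$, and (\ref{Phi}) gives
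\begin{equation}\label{isogeny}
\Phi_\fp\big(J_\Lambda(w),J_{\Lambda'}(w)\big)=0.
\end{equation}
For $\alpha\in K^\times$ we have $(\alpha^{-1}\Lambda)_w=\alpha^{-1}\Lambda_{w\alpha/\bar\alpha}$, so that
\begin{equation}\label{rotation}
J_{\alpha^{-1}\Lambda}(w)=J_\Lambda(w\alpha/\bar\alpha).
\end{equation}

\subsection{Fractional linear maps with algebraic graph}

\begin{lemma}\label{Mobius}
Let $g\in\GL(\Cinf)$, and let $P\in\Cinf[T,T']$ be non-zero of degree at most $\delta$. Suppose that $P(J(z),J(gz))=0$ on some disc in $\Omega\cap g^{-1}\Omega$. Then some scalar multiple $g'$ of $g$ lies in $\Mat(A)$ and satisfies $|\det g'|\preceq\delta$.
\end{lemma}

\proof By the identity theorem, the relation holds on all of $\Omega\cap g^{-1}\Omega$. Choose a set of more than $\delta\deg j$ elements $a\in A$ with $|a|\preceq\delta$; polynomials of small degree in a fixed non-constant element of $A$ will do. Let $E_{rs}$ denote the matrix units, and put $u_a=1+aE_{12}$. Choose $z\in\Omega$ such that
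\begin{itemize}
\item all the points $gu_az$ lie in $\Omega$;
\item the polynomial $P(J(z),T')$ is non-zero;
\item $z$ has trivial stabilizer in the subgroup of $\PGL(\Cinf)$ generated by $\Gamma$ and $g$.
\end{itemize}
This is possible, since we have excluded only a compact set and a countable set.

Every $J(gu_az)$ is a root of $P(J(z),T')$, so two of the points $\pi(gu_az)$ coincide. By the third condition, $gu_bg^{-1}=c\gamma$ for some $\gamma\in\Gamma$ and $c\in\Cinf^\times$, where $b\neq0$ is the difference of two of the $a$. Taking traces gives $c\in k$, and then taking determinants gives $c\in A^\times$. Thus $g(bE_{12})g^{-1}\in\Mat(A)$. In other words, the module of row vectors $L=A^2g$ is stable under right multiplication by $bE_{12}$. In the same way it is stable under $b'E_{21}$, for some non-zero $b'\in A$ with $|b'|\preceq\delta$. Hence it is stable under $bb'\Mat(A)$.

Let $\fc\subset\Cinf$ be the $A$-module generated by the entries of $g$. Then $L\cdot\Mat(A)=\fc\oplus\fc$, so
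\[
bb'(\fc\oplus\fc)\subset L\subset\fc\oplus\fc.
\]
It follows that $\fc$ has rank one. After scaling $g$, we may suppose that $\fc$ belongs to a fixed finite set of ideals of $A$ representing $\Pic(A)$. Then $g\in\Mat(A)$, and $|\det g|=[A^2:L]\leq|bb'|^2|\fc|^2\preceq\delta$. \qed

\subsection{A special subvariety through a CM point}

Let $W$, $d$ and $Y_W$ be as in Theorem \ref{Bound}.

\begin{proposition}\label{Key}
Let $x\in Y_W$ be a CM point, and $\fp$ a good prime for $x$. Then $x$ lies on a special subvariety $S\subset Y_W$ with $H(S)\preceq d\,|\fp|$.
\end{proposition}

\proof Write $x=(\pi(\tau_1),\ldots,\pi(\tau_n))$, and put $\xi=j(x)\in\bar k^n$ and $e=\deg B+(|\fp|+1)\deg j$.

\paragraph{Step 1. Cutting down.} There is an $F$-irreducible closed subset $V\subset W$ containing $\xi$, of degree $\delta\preceq d\,|\fp|$, with the following property:
\begin{itemize}
\item[$(*)$] {\em If $P\in F[T_1,\ldots,T_n]$ has degree at most $e^{n+1}\delta$ and does not vanish identically on $V$, then $P$ vanishes at no conjugate of $\xi$ over $F$.}
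\end{itemize}
To find it, start with an $F$-irreducible component $V$ of $W$ through $\xi$. If $(*)$ fails for some $P$, then $P(\xi)=0$, and we replace $V$ by an $F$-irreducible component of $V\cap\{P=0\}$ through $\xi$. The dimension drops, and by B\'ezout's theorem \cite[\S8.4]{Fulton} the quantity $e^{n+1}\deg V$ is at most squared. The process stops after at most $n$ steps, so $\delta\leq(e^{n+1}d)^{2^n}$.

\paragraph{Step 2. Local equations.} As $F$ is perfect, some subset $T_I=(T_i)_{i\in I}$ of the coordinates is a separating transcendence basis of $F(V)$ over $F$. For $l\notin I$, let $P_l\in F[T_I,T_l]$ be the irreducible polynomial vanishing on $V$. It defines the closure of a linear projection of $V$, so $\deg P_l\leq\delta$. By separability, $\partial P_l/\partial T_l$ does not vanish identically on $V$. By $(*)$, it is non-zero at every conjugate of $\xi$.

At these points, the common zero set of the $P_l$ is therefore smooth of dimension $\#I$. It contains $V$, which has pure dimension $\#I$. Hence {\em near each conjugate of $\xi$, the set $V$ is defined by the equations $P_l=0$, $l\notin I$.}

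\paragraph{Step 3. Following Frobenius.} Fix a valuation $v$ of $\bar k$ extending the normalized valuation at $\fp$, and a Frobenius element $\sigma\in\Aut(\bar k/k)$ at $v$. Let $\Lambda_i=A\tau_i+A$ have multiplier ring $R_i$, and let $\fP_i\subset R_i$ be the prime defined by $v$. For $m\geq0$ and $w=(w_1,\ldots,w_n)$ near $0$, put
\[
\Xi_m(w)=\big(J_{\fP_i^{-m}\Lambda_i}(w_i)\big)_{i=1}^n.
\]
By (\ref{CM}) we have $\Xi_m(0)=\sigma^m\xi$, which is a conjugate of $\xi$ over $F$. We claim that for each $m$, and all sufficiently small $w$,
\begin{equation}\label{transport}
\Xi_m(w)\in V\quad\Longrightarrow\quad\Xi_{m+1}(w)\in V.
\end{equation}

Fix $l\notin I$, and form the polynomial
\[
\prod_{y_1,\ldots,y_n}\big(U-P_l(y_1,\ldots,y_n)\big)=\sum_s a_s(T_1,\ldots,T_n)\,U^s,
\]
where each $y_i$ runs, with multiplicity, over the roots of $\Phi_\fp(T_i,y_i)=0$. There are at most $e^n$ factors. By the theorem on symmetric functions, each $a_s$ is a polynomial over $F$ of degree at most $e^n\delta$ in the coefficients of the monic polynomials $\Phi_\fp(T_i,\cdot\,)$. Thus $a_s\in F[T_1,\ldots,T_n]$ has degree at most $e^{n+1}\delta$. Let $r$ be the least index such that $a_r$ does not vanish identically on $V$; it exists because the top coefficient is $1$. By $(*)$, we have $a_r(\sigma^m\xi)\neq0$.

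Now suppose that $t=\Xi_m(w)$ lies in $V$, and put $u=P_l(\Xi_{m+1}(w))$. By (\ref{isogeny}), $u$ is a root of $\sum_sa_s(t)U^s$, so
\[
u^r\big(a_r(t)+a_{r+1}(t)u+\cdots\big)=0.
\]
As $w\to0$, we have $t\to\sigma^m\xi$ and $u\to P_l(\sigma^{m+1}\xi)=0$. So for small $w$ the bracket is non-zero, and hence $u=0$. This holds for every $l\notin I$, and (\ref{transport}) follows from Step 2.

\paragraph{Step 4. The germ is linear.} Let $Z$ be the germ at $0$ of $\{w\;|\;\Xi_0(w)\in V\}$. It is defined by the equations $P_l(\Xi_0(w))=0$, and the $l$th of these involves only $w_I$ and $w_l$. If $J'(\tau_l)\neq0$, then by (\ref{mu}) and the implicit function theorem this equation is equivalent to $w_l=f_l(w_I)$, for a convergent power series $f_l$ with $f_l(0)=0$. If $J'(\tau_l)=0$, then $B(T_l)$ vanishes on $V$, by (\ref{critical}) and $(*)$. In that case $P_l\in F[T_l]$, the equation is equivalent near $0$ to $w_l=0$, and we put $f_l=0$. So $Z$ is the graph
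\[
w_l=f_l(w_I),\qquad l\notin I.
\]

Choose $h\geq1$ such that each $\fP_i^h$ is principal, say $\fP_i^h=\alpha_iR_i$, and put $\rho_i=\alpha_i/\bar\alpha_i$. Then $|\rho_i|=1$. Since $\fP_i\neq\bar\fP_i$, we also have
\[
v(\rho_i)=h\qquad\text{for every }i.
\]
By (\ref{rotation}), $\Xi_h(w)=\Xi_0(\rho_1w_1,\ldots,\rho_nw_n)$. Applying (\ref{transport}) for $m=0,\ldots,h-1$, we see that the rotation $w\mapsto(\rho_iw_i)_i$ maps $Z$ into itself. This means that
\[
f_l\big((\rho_iw_i)_{i\in I}\big)=\rho_l\,f_l(w_I).
\]
If the monomial $\prod_iw_i^{m_i}$ occurs in $f_l$, it follows that $\prod_i\rho_i^{m_i}=\rho_l$. Applying $v$ gives $\sum_im_i=1$. Hence {\em every $f_l$ is a linear form.}

\paragraph{Step 5. The germ is special.} We pass to the coordinates $z_i=\mu_{\tau_i}(w_i)$, in which $\Xi_0(w)=J(z)$. Fix $l\notin I$.

Suppose first that $f_l=0$, so that the $l$th equation of $Z$ is $z_l=\tau_l$. Then $P_l(T_I,\xi_l)$ vanishes on a product of infinite sets, hence identically. So $\xi_l=J(\tau_l)$ has degree at most $\delta$ over $F$, and $H(\tau_l)\preceq\delta$ by Lemma \ref{Orbit}.

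Otherwise, write $f_l=cw_i+f$, where $i\in I$, $c\neq0$, and $f$ is a linear form in the other variables. Give those variables fixed small values, and let $\theta$ be the resulting value of $f$. The equation $w_l=cw_i+\theta$ becomes $z_l=g_\theta z_i$, for some $g_\theta\in\PGL(\Cinf)$. Under this specialization $P_l$ remains non-zero, because $\partial P_l/\partial T_l\neq0$ near $\xi$. It thus gives a relation of degree at most $\delta$ between $J(z_i)$ and $J(g_\theta z_i)$, for $z_i$ near $\tau_i$. By Lemma \ref{Mobius}, $g_\theta$ lies in the countable group $\PGL(k)$. Distinct values of $\theta$ give distinct $g_\theta$, and a non-zero $f$ would take uncountably many values. Hence $f=0$. The $l$th equation of $Z$ is therefore $z_l=g_lz_i$, and by the same lemma we may take $g_l\in\Mat(A)$ with $|\det g_l|\preceq\delta$.

These equations have the form (\ref{special}). They define a special subvariety $S$ through $x$, with $H(S)\preceq\delta\preceq d\,|\fp|$. Their solutions are parametrized by $z_I\in\Omega^I$, and $J(z)\in V$ when $z_I$ is near $\tau_I$. By the identity theorem this holds for all $z_I$, so $j(S)\subset V\subset W$. \qed

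\subsection{Completing the proof of Theorems \ref{Main} and \ref{Bound}}\label{Completing}

\noindent{\bf Proof of Theorem \ref{Bound}.\;} Let $S$ be a maximal special subvariety of $Y_W$, given by equations (\ref{special}) which realize its height. Apply Lemma \ref{Primes} to the elements $\det g_l$, together with elements $D$ realizing the heights $H(\tau_l)$. We obtain a prime $\fp$ which satisfies the conditions of Lemma \ref{Dense}, with $|\fp|\preceq1+\log H(S)$.

The CM points of $S$ for which $\fp$ is good are thus dense in $S$. By Proposition \ref{Key}, each lies on a special subvariety of $Y_W$ of height $\preceq d\,|\fp|$. There are only finitely many of these, so one of them contains the irreducible variety $S$. By maximality it equals $S$. Hence
\[
H(S)\preceq d\,|\fp|\preceq d\,\big(1+\log H(S)\big),
\]
and (\ref{absorb}) gives $H(S)\preceq d$. \qed

\noindent{\bf Proof of Theorem \ref{Main}.\;} By Lemma \ref{Reduction} we may assume that $Y\subset\M^n$. If $Y$ is special, then its CM points are dense by Lemma \ref{Dense}.

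Conversely, suppose that they are dense. The closed set $W=j(Y)$ then has a dense set of $\bar k$-points, so it is defined over $F$ for a suitable choice of $F_0$. A CM point is itself a special subvariety. So the CM points of $Y$ lie on the maximal special subvarieties of $Y_W$, which are finite in number by Theorem \ref{Bound}. Hence $Y\subset S\subset Y_W$ for one of them. As $j$ is finite, $\dim Y_W\leq\dim W=\dim Y$, and therefore $Y=S$. \qed

\Remark For curves, Breuer also bounds the heights of the CM points, and such a bound follows here too. Let $Y\subset\M^n$ be an irreducible curve which is not special, with $W=j(Y)$ defined over $F$ and of degree $d$. A CM point $x\in Y$ is either a maximal special subvariety of $Y_W$, or it lies on a second component of the curve $j^{-1}(W)\subset\MM^n$. In a fixed affine embedding this curve has degree $\preceq d$, so it has $\preceq d$ singular points, and they are permuted by $\Aut(\bar k/F)$. By Theorem \ref{Bound} in the first case, and Lemma \ref{Orbit} in the second, every coordinate of $x$ has height $\preceq d$.

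\end{document}
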